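\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{An elementary proof of the Lipschitz minimality of complex, quaternion and octonion multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wen proved that multiplication on $\sphere^1$, $\sphere^3$ and $\sphere^7$ has the least Lipschitz constant in its homotopy class, and that every other minimizer is isometric to it. We give a short, self-contained proof. An inequality obtained by comparing three points shows that a competitor with Lipschitz constant at most $\sqrt2$ is an isometry in each variable. It is therefore bilinear, and elementary algebra identifies it. The only topological fact used is that a map of a sphere with nonzero degree is onto.
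\end{abstract}

\section{Introduction}

\subsection{Background}
For a map $f:M\to N$ of metric spaces, let $L_f\in[0,\infty]$ be its \emph{Lipschitz constant}, the supremum of $d(f(a),f(b))/d(a,b)$ over $a\ne b$. Call $f,f':M\to N$ \emph{isometric} if $\psi\circ f=f'\circ\chi$ for some isometries $\chi$ of $M$ and $\psi$ of $N$. Isometric maps have equal Lipschitz constants.

DeTurck, Gluck and Storm \cite{DGS} showed that Hopf fibrations minimize the Lipschitz constant in their homotopy classes, uniquely up to isometries. They suggested that Riemannian submersions of compact homogeneous spaces might share this property. Wen \cite{Wen} confirmed it for the multiplication maps of spheres.

\subsection{Main result}
We give the unit sphere $\sphere^n$ its geodesic distance and $\sphere^n\times\sphere^n$ the Riemannian product metric.

\begin{thm}[Wen]\label{main}
Let $n\in\{1,3,7\}$, and let $m:\sphere^n\times\sphere^n\to\sphere^n$ be the multiplication of unit complex numbers, quaternions or octonions. Every map $f$ homotopic to $m$ has $L_f\ge\sqrt2$, and $L_f=\sqrt2$ exactly when $f$ is isometric to $m$.
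\end{thm}

The proof in \cite{Wen}, the only earlier one we know, takes the lower bound from Olivier's theorem on maps of even degree \cite{Oli}. For uniqueness it studies the fibers of $f$. An intersection argument with specially constructed cycles shows that they are graphs of isometries, and the geometry of Hopf fibrations \cite{GWZ} is used to show that they are parallel. The classification of isoclinic planes \cite{Wol,Won} then extends $f$ to a Hopf fibration of $\sphere^{2n+1}$, and finally an isometry of the base is lifted to the total space.

We study instead the \emph{slices} of $f$, that is, the maps $f(x,\cdot)$ and $f(\cdot,y)$. Their surjectivity alone forces them to be isometries when $L_f\le\sqrt2$. This gives the lower bound and the uniqueness together, and none of the steps just listed is needed. The last step is the uniqueness part of Hurwitz's theorem on normed algebras, which we also prove.

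\subsection{Acknowledgements}
Two ideas come from the earlier proofs. The first is that preimages of antipodal points must be far apart; see \cite{DGS} and \cite[Lemma 2.1]{Wen}. The second is to deduce a Lipschitz bound of $1$ from a quadratic inequality that is sharp to first order, as \cite[Proposition 2.5]{Wen} does for the fibers. The new ingredients are the three-point argument of Lemma~\ref{key} and the resulting direct passage to bilinearity.

The algebra is classical. Proposition~\ref{hurwitz} goes back to Hurwitz \cite{Hur}, and we use the standard doubling argument, as in \cite[Chapter 6]{CS}. The change of variables that produces a unit in Section~\ref{end} is known as Kaplansky's trick \cite{Kap}. The connection between isoclinic planes and Hurwitz's problem is a subject of \cite{Won}.

\section{Proof of Theorem \ref{main}}
We use freely that $d(a,-b)=\pi-d(a,b)$ on $\sphere^n$.

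\subsection{The Lipschitz constant of $m$}
\begin{prop}\label{Lm}
$L_m=\sqrt2$.
\end{prop}

\begin{proof}
The slices of $m$ are isometries, so
\[
d(xy,x'y')\le d(x,x')+d(y,y')\le\sqrt2\,d\big((x,y),(x',y')\big).
\]
Equality holds throughout for $(x,y)=(1,1)$ and $(x',y')=(i,i)$.
\end{proof}

\subsection{Plan of the proof}
From now on, let $f$ be homotopic to $m$ with $L_f\le\sqrt2$, so that
\begin{equation}\label{lip}
d\big(f(x,y),f(u,v)\big)^2\le 2\,d(x,u)^2+2\,d(y,v)^2 .
\end{equation}
By Proposition~\ref{Lm}, both assertions of the theorem follow once we show that $f$ is isometric to $m$. We do so in two steps.
\begin{enumerate}
\item Show that the slices of $f$ are isometries.
\item Extend $f$ to the product of a normed algebra, and identify that algebra.
\end{enumerate}
Each slice of $f$ is homotopic to an isometry, so it has degree $\pm1$. Hence \emph{every slice of $f$ is onto}. This is our only use of the homotopy class.

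\subsection{The basic inequality}
Fix $x\in\sphere^n$ and write $g=f(x,\cdot)$. Since $f(-x,\cdot)$ is onto, we can choose for each $p\in\sphere^n$ a point $h(p)$ with
\[
f(-x,-h(p))=p .
\]
No continuity of $h$ is assumed.

\begin{lem}\label{key}
Let $y,p\in\sphere^n$ and $r=d(g(y),p)$. If $r<\pi/4$, then
\[
d(y,h(p))\le r+\frac{4r^2}{\pi}.
\]
\end{lem}

\begin{proof}
Put $t=\min\{d(y,h(p)),\pi/2\}$. There is a point $v$ with
\[
d(y,v)=\frac\pi2-t,\qquad d(v,-h(p))\le\frac\pi2 .
\]
Indeed, if $t=\pi/2$, take $v=y$. Otherwise, follow a great circle from $h(p)$ through $y$, and stop at distance $\pi/2$ from $h(p)$. Since $f(\cdot,v)$ is onto, there is a point $u$ with $f(u,v)=-p$.

First compare $(u,v)$ with $(-x,-h(p))$. Their images are antipodal, so \eqref{lip} gives
\[
\pi^2\le 2\,d(u,-x)^2+\frac{\pi^2}{2}.
\]
Thus $d(u,-x)\ge\pi/2$, that is, $d(u,x)\le\pi/2$.

Next compare $(u,v)$ with $(x,y)$. Their images are at distance $\pi-r$, so \eqref{lip} gives
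\[
\pi^2-2\pi r\le(\pi-r)^2\le 2\Big(\frac\pi2\Big)^2+2\Big(\frac\pi2-t\Big)^2=\pi^2-2\pi t+2t^2 .
\]
Hence $t\le r+t^2/\pi$. As $t^2/\pi\le t/2$, it follows that $t\le2r<\pi/2$. Therefore $d(y,h(p))=t\le r+4r^2/\pi$.
\end{proof}

\subsection{Slices of $f$ are isometries}
\begin{prop}\label{slices}
Every slice of $f$ is an isometry of $\sphere^n$.
\end{prop}

\begin{proof}
The conditions we have used are symmetric in the two variables, so it suffices to treat $g$. Taking $p=g(y)$ in Lemma~\ref{key} gives $h(g(y))=y$. Since $g$ is onto, it is a bijection with inverse $h$. The lemma now says that
\[
d(h(q),h(p))\le d(q,p)+\frac4\pi\,d(q,p)^2\qquad\text{whenever } d(q,p)<\frac\pi4 .
\]
Given any $p,q$ at distance $D$, cut a shortest arc between them into $N\ge5$ equal pieces. Adding the estimates for the pieces gives $d(h(q),h(p))\le D+4D^2/(\pi N)$. Letting $N\to\infty$, we find that $h$ does not increase distances. Equivalently,
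\begin{equation}\label{expand}
d(g(y),g(y'))\ge d(y,y')\qquad\text{for all } y,y'.
\end{equation}
In particular $g(-y)=-g(y)$. Replacing $y$ by $-y$ in \eqref{expand} then gives the reverse inequality.
\end{proof}

\subsection{Normed algebras}
A \emph{normed algebra} is a nonzero finite-dimensional Euclidean space with a bilinear product that has a two-sided unit $1$ and satisfies $|xy|=|x||y|$. Associativity is not required. The algebras $\mathbb C$, $\mathbb H$ and $\mathbb O$ are examples.

\begin{prop}[Hurwitz]\label{hurwitz}
If $V$ and $V'$ are normed algebras of the same dimension, there is a linear isometry $V\to V'$ that preserves products.
\end{prop}

\begin{proof}
Note that $|1|=1$. Call $a$ \emph{imaginary} if $a\perp1$, and put $\bar w=2\ip w1\,1-w$. Polarizing the norm identity gives $\ip{az}{z}=\ip a1|z|^2=\ip{za}{z}$. So for imaginary $a$, left and right multiplication by $a$ are skew-symmetric. They also scale lengths by $|a|$, whence
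\begin{equation}\label{square}
a(az)=(za)a=-|a|^2z .
\end{equation}
Polarizing \eqref{square}, we obtain for orthogonal imaginary $a,b$
\begin{equation}\label{anti}
a(bz)=-b(az),\qquad (za)b=-(zb)a,\qquad ab=-ba .
\end{equation}

Let $W\subsetneq V$ be a subalgebra containing $1$, and let $e\perp W$ be a unit vector. For imaginary $a\in W$ and any $w\in W$ we have $\ip{ae}{w}=-\ip{e}{aw}=0$. Thus $We$ is an isometric copy of $W$ orthogonal to $W$. In particular $ae$ is imaginary, and $\ip{ae}{e}=\ip a1=0$. For $w\in W$ and imaginary $a,b\in W$, equations \eqref{square} and \eqref{anti} now give
\begin{gather*}
ew=\bar we,\qquad (we)e=-w,\qquad e(we)=e(e\bar w)=-\bar w,\\
a(be)=-a(eb)=e(ab)=\overline{ab}\,e,\qquad (ae)b=-(ab)e,\\
(ae)(be)=-(ae)(eb)=e\big((ae)b\big)=-e\big((ab)e\big)=\overline{ab}.
\end{gather*}
So $W\oplus We$ is a subalgebra, and its multiplication table is determined by that of $W$.

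Consequently, any isometric algebra isomorphism $\varphi$ from $W$ onto a subalgebra $W'\subset V'$ containing $1$ extends to one from $W\oplus We$ onto $W'\oplus W'e'$, by
\[
w_1+w_2e\mapsto\varphi(w_1)+\varphi(w_2)e' .
\]
Here $e'\perp W'$ is any unit vector; one exists because $\dim V'=\dim V$. Start with $W=\real1$ and repeat until $W=V$.
\end{proof}

\subsection{Proof of the minimality and the uniqueness}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
Extend $f$ to $F:\real^{n+1}\times\real^{n+1}\to\real^{n+1}$ by
\[
F(sx,ty)=st\,f(x,y)\qquad(s,t\ge0,\ \ x,y\in\sphere^n).
\]
Isometries of $\sphere^n$ are restrictions of orthogonal linear maps. So Proposition~\ref{slices} shows that $F$ is bilinear, and by construction $|F(x,y)|=|x||y|$.

Fix $c\in\sphere^n$, and consider the orthogonal maps $A=F(\cdot,c)$ and $B=F(c,\cdot)$. The product
\[
x*y=F(A^{-1}x,B^{-1}y)
\]
has the two-sided unit $Ac=Bc$, so it makes $\real^{n+1}$ a normed algebra. Proposition~\ref{hurwitz} gives a product-preserving linear isometry $\varphi$ from this algebra onto $\mathbb C$, $\mathbb H$ or $\mathbb O$, according as $n=1$, $3$ or $7$. For all $x,y\in\sphere^n$,
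\[
\varphi(f(x,y))=\varphi(Ax*By)=m(\varphi Ax,\varphi By).
\]
Thus every $f$ homotopic to $m$ with $L_f\le\sqrt2$ is isometric to $m$. Since every map isometric to $m$ has Lipschitz constant $\sqrt2$ by Proposition~\ref{Lm}, the theorem follows.
\end{proof}

\begin{rem}
The proof establishes the conclusion of Theorem~\ref{main} for every map whose slices are all onto. This includes every continuous map whose degrees in the two variables are both nonzero. Both families of slices are needed, since the projection $(x,y)\mapsto y$ has Lipschitz constant $1$.
\end{rem}

\end{document}
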